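# Sharp Mixing Exponents for the Glauber Dynamics under Several Linear Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the worst-case mixing time of the random walk on the solutions of $d$ knapsack inequalities in $n$ Boolean variables. Morris and Sinclair proved an upper bound of $n^{2^{O(d)}}$ and a lower bound of $n^{\Omega(d)}$. We show that the exponent is exactly $d+1$. When $d$ grows with $n$, our bounds still match up to a further factor of $e^{O(d)}$. We also show that the ferromagnetic Ising model on a bounded-degree graph, conditioned on $d$ such inequalities, mixes in $n^{O(d)}$ steps up to and including the tree uniqueness threshold. The proofs compare the constrained model with an unconstrained one in a tuned external field, replacing local limit theorems by estimates that hold for arbitrary real weights.

## 1. Introduction

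Let $A$ be a $d\times n$ matrix with nonnegative real entries and columns $a_1,\dots,a_n$, and let $b\in\mathbb R^d_{\ge0}$. The *$d$-dimensional knapsack model* is the uniform distribution $\pi$ on
$$\Omega=\{x\in\{0,1\}^n:\ Ax\le b\}.$$
Thus $\Omega$ is a cube truncated by $d$ hyperplanes. We identify $x$ with a set of items, and we call $a_j$ the *weight* of item $j$.

The *Glauber dynamics* for a distribution on $\Omega$ picks a uniformly random coordinate and resamples it given the others. For $\pi$, it moves to each neighbor in $\Omega$ with probability $1/(2n)$. We write $\tau_{\rm rel}$ for its inverse spectral gap and $\tau_{\rm mix}$ for its worst-start mixing time at total variation distance $1/4$.

This chain is a classical test case for Markov chain methods. Dyer, Frieze, Kannan, Kapoor, Perkovic and Vazirani [DFK+93] gave a subexponential bound. In 1999, Morris and Sinclair [MS04] proved polynomial mixing for every fixed $d$. For $d=1$ they obtained $O(n^{9/2+\varepsilon})$ and a nearly quadratic lower bound. See [FF25] for a recent discussion of that case, and [KPR18] for a claimed $O(n^3)$ bound, which we do not use.

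For several constraints the gap is much wider. The upper bound of [MS04] is $n^{2^{O(d)}}$ and the lower bound is $n^{\Omega(d)}$, so even the order of growth of the exponent was left open. Later algorithms for counting knapsack solutions use dynamic programming [Dye03, GKM10, JPS26] and give no information about the chain. We know of no improvement on the bounds of [MS04] for $d\ge2$.

Our main result closes this gap. We state it for all $d\geq 1$, although our concern is the dependence on $d$.

**Theorem 1.1.** *There are absolute constants $C,c>0$ such that the following hold for the Glauber dynamics for $\pi$ whenever $1\le d\le n/2$.*

1. *For all $A$ and $b$,*
$$\tau_{\rm rel}\le n\,(Cn/d)^d\qquad\text{and}\qquad\tau_{\rm mix}\le n\,(Cn/d)^d\log^2n .$$
2. *For some $A$ and $b$, both $\tau_{\rm rel}$ and $\tau_{\rm mix}$ are at least $n\,(cn/d)^d/\log n$.*

For fixed $d$, the worst-case mixing time is therefore $n^{d+1+o(1)}$. The theorem also shows that any $o(n)$ constraints leave the mixing time subexponential.

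Global constraints have recently been studied for interacting systems too. Examples are independent sets of a given size [JMPV23], the Ising model at a given magnetization [KPPY24, BBD23], and colorings with given class sizes [KPP26]. In these works all vertices count equally toward the constraint. Our second result allows interactions together with arbitrary weights.

Let $G$ be a graph on $[n]$ of maximum degree at most $\Delta$, and let $m_G(x)$ count the edges whose endpoints agree in $x$. For $\beta\ge0$ and $h\in\mathbb R^n$, the *constrained Ising model* is
$$\mu(x)\ \propto\ e^{\beta m_G(x)+h\cdot x}\,\mathbf 1\{x\in\Omega\}.$$
Let $\chi_s=\max_u\sum_v\mathbb E[(2x_u-1)(2x_v-1)]$, where the expectation is in the unconstrained model on $G$ at inverse temperature $s$ and zero field. The tree uniqueness threshold is $\beta_u=\log\frac{\Delta}{\Delta-2}$.

**Theorem 1.2.** *Fix $d\ge1$, $\Delta\ge3$ and $\beta,\bar h\ge0$. Uniformly over $G$, $A$, $b$ and $\|h\|_\infty\le\bar h$, the Glauber dynamics for $\mu$ satisfies*
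$$\tau_{\rm rel}\le n^{2d+1+o(1)}\exp\Big(\big(2+\tfrac d2\big)\Delta\int_0^\beta\chi_s\,ds\Big).$$
*In particular, $\tau_{\rm mix}\le n^{2d+2+o(1)}$ if $\beta<\beta_u$, and $\tau_{\rm mix}\le n^{O_\Delta(d)}$ if $\beta=\beta_u$.*

By Theorem 1.1(2), applied to the empty graph, the exponent must be at least linear in $d$. For $\beta>\beta_u$ the dynamics can be exponentially slow even without constraints [GM07, DM10].

We leave two questions open.

**Question 1.3.** For fixed $d$, is the worst-case value of $\tau_{\rm rel}$ in Theorem 1.1 of order $n^{d+1}/\log n$?

**Question 1.4.** For $\beta<\beta_u$, can the exponent in Theorem 1.2 be lowered to $d+1$?

### 1.1. Overview of Techniques

#### 1.1.1. Fast Mixing

Our starting point is the method of Kuchukova, Pappik, Perkins and Yap [KPPY24], which builds on [JMPV23]. They regard the constrained model as an unconstrained model conditioned on the constraint. An external field along the conserved quantity does not affect the conditioned measure, so it can be tuned to make the constraint typical. A local central limit theorem controls the cost of conditioning, and localization then yields a spectral gap.

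We use the same principle with the $d$-parameter family of fields $-\lambda\cdot a_j$. For arbitrary weights there is no local limit theorem, since a few items may dominate and the weights may span many scales. We therefore need new ways to control the conditioning.

For Theorem 1.1 we tune the field *after* drawing the randomness. We maximize a random linear function with independent logistic coefficients and take $\lambda$ to be the vector of Lagrange multipliers. For each fixed $\lambda$, comparing the coefficients with $\lambda\cdot a_j$ gives exactly the product measure in that field. Integrating over $\lambda$ produces the factor $(\det\mathrm{Cov})^{-1/2}$ that a local limit theorem would predict. Changing one coefficient moves the optimizer along a path, and a volume argument bounds the weighted length of that path by the reciprocal factor. Only one polynomial loss remains, which is the choice of at most $d$ fractional items.

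For Theorem 1.2 we remove the interaction by Gaussian localization and retune the field at every instant. Retuning changes the Hessian of the free energy by a matrix of rank at most $d$. The tuned free energy thus solves the localization equation up to a small error, and the problem reduces to the knapsack model in a field.

Several ingredients come from earlier work:

- Encoding a pair of states by an intermediate state and a complementary one goes back to [JS89] and is used in [MS04].
- Random linear objectives, including logistic ones, appear in counting and sampling in [BS07, PY11], and in discrepancy theory in [ES18]. Maximum-entropy fields are used for counting in [BH10].
- Our paths are the shadow-vertex paths of linear programming [Bor87]. Spectral gaps for polytope graphs with geometric weights are studied in [NSS21].
- The Gaussian decomposition and its control by the susceptibility are from [BB19, CE22, BD24].

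#### 1.1.2. Slow Mixing

The lower bound extends the one-constraint example of [MS04]. We build two metastable sets. In one, each constraint may be filled by a single heavy item. In the other, only light items are present. To pass from the first to the second, the chain must empty all $d$ constraints at once.

### 1.2. Outline

Section 2 fixes notation and states the standard tools. Section 3 proves Theorem 1.1(1), Section 4 proves Theorem 1.2, and Section 5 proves Theorem 1.1(2). Three elementary inequalities are checked in Appendix A.

## 2. Preliminaries

We assume $n\ge2$, $1\le d\le n$ and $|\Omega|\ge2$. The letter $C$ denotes an absolute constant that may change between occurrences. Put
$$N=\sum_{k\le d}\binom nk\le(en/d)^d .$$

### 2.1. Generic Instances and External Fields

Increasing all entries of $b$ slightly, and then perturbing $A$ and $b$ by a much smaller amount, does not change $\Omega$. We therefore assume in Sections 3 and 4 that the entries of $A$ and $b$ are positive and algebraically independent over $\mathbb Q$. In particular, every square submatrix of $A$ is invertible.

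For $h\in\mathbb R^n$ let
$$Z(h)=\sum_{x\in\Omega}e^{h\cdot x},\qquad\pi_h(x)=e^{h\cdot x}/Z(h)\quad(x\in\Omega).$$

### 2.2. Mixing Times

The set $\Omega$ is closed under removing items. For $f:\Omega\to\mathbb R$ define
$$\Gamma_f(y)=\sum_{j\in y}\big(f(y)-f(y\setminus j)\big)^2 .$$
The Dirichlet form of the Glauber dynamics satisfies
$$\mathcal E(f)=\frac{\mathbb E_\pi\Gamma_f}{2n}\ \text{ for }\pi,\qquad\mathcal E(f)\ge\frac{\mathbb E_\mu\Gamma_f}{n(1+e^{\bar h+\beta\Delta})}\ \text{ for }\mu,\tag{2.1}$$
and $\tau_{\rm rel}=\sup_f\operatorname{Var}(f)/\mathcal E(f)$.

The transition matrix $P$ is reversible with nonnegative spectrum. Writing $\mu$ for its stationary law, standard spectral bounds [LP17, Chapter 12] give, for every initial law $\eta$,
$$\|\eta P^t-\mu\|_{\rm TV}\le e^{-t/\tau_{\rm rel}}\max_x\sqrt{\eta(x)/\mu(x)},\qquad\tau_{\rm mix}\ge(\tau_{\rm rel}-1)\log2.\tag{2.2}$$

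### 2.3. Standard Inequalities

Let $\operatorname{Ent}(Y)=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$. Variance and entropy *tensorize*: for a function of independent variables, each is at most the sum over the variables of its expected conditional value given all the others [BGL14].

We write $\mathrm{KL}$ for relative entropy and $\mathrm{kl}(\alpha,q)$ for its Bernoulli case. Recall that $\mathrm{kl}(\alpha,q)\ge2(\alpha-q)^2$ and $\mathrm{kl}(\alpha,q)\ge(\sqrt\alpha-\sqrt q)^2$.

**Theorem 2.1** (Geometric Brascamp–Lieb inequality [Bal89]). *Suppose unit vectors $\vartheta_j\in\mathbb R^r$ and numbers $\ell_j>0$ satisfy $\sum_j\ell_j\vartheta_j\vartheta_j^T=\mathrm{Id}$. Then for nonnegative integrable functions $f_j$ on $\mathbb R$,*
$$\int_{\mathbb R^r}\prod_jf_j(\lambda\cdot\vartheta_j)^{\ell_j}\,d\lambda\le\prod_j\Big(\int f_j\Big)^{\ell_j}.$$

**Theorem 2.2** (FKG inequality and [DSS23, Corollary 1.3]). *In a ferromagnetic Ising model with arbitrary external fields, the covariance of two spins lies between $0$ and their covariance at zero field.*

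Bounding row sums, we see that the unconstrained model on $G$ at inverse temperature $s$ has $\operatorname{Cov}(x)\preceq\frac14\chi_s\mathrm{Id}$ in every field.

The next lemma is proved in Appendix A. Part (c) is a form of an inequality of Miclo [Mic97].

**Lemma 2.3.**

(a) *For a bounded random variable $F$ and a constant $z$, we have $\operatorname{Var}F+\operatorname{Ent}(F^2)\le13\|F-z\|_3^2$.*

(b) *If $\frac1{n+1}\le q\le\frac12$ and $\alpha\in[0,1]$, then $\mathrm{kl}(\alpha,q)\le C(\log n)(\sqrt\alpha-\sqrt q)^2$.*

(c) *The Glauber dynamics for $\pi$ satisfies $\mathrm{KL}(\eta\|\pi)-\mathrm{KL}(\eta P\|\pi)\ge\mathcal E(\sqrt{\eta/\pi})$ for every distribution $\eta$ on $\Omega$.*

## 3. Rapid Mixing

We first compare $\pi_h$ with a product measure (Section 3.1). We then attach a symmetric polytope to each pair of solutions (Section 3.2) and study random optimization over it (Section 3.3). This gives the spectral gap (Section 3.4). Sections 3.5 and 3.6 turn the same estimates into a bound on the mixing time.

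### 3.1. Tuning the External Field

Define
$$\varphi(h)=\min_{\lambda\in\mathbb R^d_{\ge0}}\Big\{\lambda\cdot b+\sum_j\log\big(1+e^{h_j-\lambda\cdot a_j}\big)\Big\}.$$
Since $b>0$, a minimizer $\theta$ exists. Let $\nu$ be the product measure with marginals $p_j=(1+e^{\theta\cdot a_j-h_j})^{-1}$. The optimality conditions say that $Ap\le b$ and $\theta\cdot Ap=\theta\cdot b$.

**Lemma 3.1.** *Let $\Lambda(h)=\log(2N)+d\log(2\log4n)+d\|h\|_\infty$. Then*
$$Z(h)\le e^{\varphi(h)}\le e^{\Lambda(h)}Z(h)\qquad\text{and}\qquad\pi_h\le e^{\Lambda(h)}\nu .$$

*Proof.* For $x\in\Omega$ we have $e^{h\cdot x}=\nu(x)e^{\varphi(h)-\theta\cdot(b-Ax)}\le\nu(x)e^{\varphi(h)}$. So it suffices to prove $e^{\varphi(h)}\le e^{\Lambda(h)}Z(h)$.

Take independent $\zeta_j$ with $\mathbb P(\zeta_j>u)=(1+e^u)^{-1}$, and maximize $(\zeta+h)\cdot z$ over $\{z\in[0,1]^n:Az=Ap\}$. This program has an optimal basis. Thus, almost surely, there are a set $B$ of size $d$, a feasible $z$, and $\lambda\in\mathbb R^d$ with
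$$\zeta_j+h_j=\lambda\cdot a_j\quad(j\in B),\qquad z_j=\mathbf 1\{\zeta_j+h_j>\lambda\cdot a_j\}\quad(j\notin B).$$
The set $y=\{j\notin B:z_j=1\}$ belongs to $\Omega$, and $(B,y)$ determines $z$.

Fix a possible pair $(B,y)$ and condition on $(\zeta_j)_{j\in B}$, which determines $\lambda$. Put $q_j=(1+e^{\lambda\cdot a_j-h_j})^{-1}$. The conditions outside $B$ hold with probability $\prod_{j\notin B}q_j^{z_j}(1-q_j)^{1-z_j}$. The same product over all $j$ equals
$$\exp\Big(h\cdot z-\lambda\cdot Ap-\sum_j\log(1+e^{h_j-\lambda\cdot a_j})\Big)\le e^{h\cdot z-\varphi(h)}.$$
Here we used that the convex function $\lambda\mapsto\lambda\cdot Ap+\sum_j\log(1+e^{h_j-\lambda\cdot a_j})$ has zero gradient and value $\varphi(h)$ at $\theta$. Each factor with $j\in B$ is at least $(1+e^{|\zeta_j|})^{-1}$, and $h\cdot z\le h\cdot y+d\|h\|_\infty$.

With probability at least $1/2$, all $|\zeta_j|\le\log4n$. Moreover,
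$$\mathbb E\big[(1+e^{|\zeta_j|})\mathbf 1\{|\zeta_j|\le\log4n\}\big]\le2\log4n .$$
A union bound over $(B,y)$ now gives $\frac12\le N(2\log4n)^de^{d\|h\|_\infty-\varphi(h)}Z(h)$. ∎

### 3.2. Pairs of Solutions

A *fiber* is a pair $(I,D)=(x\cap x',\,x\triangle x')$ with $x,x'\in\Omega$. For a given fiber, put $m=|D|$ and
$$\omega=2b-2A\mathbf 1_I-A\mathbf 1_D=(b-Ax)+(b-Ax').$$
All entries of $\omega$ are positive, by genericity. Define the symmetric polytope
$$Q=\Big\{\sigma\in[-1,1]^D:\ -\omega\le\sum_{j\in D}\sigma_ja_j\le\omega\Big\}.$$
Its inequalities say that both fractional points $\mathbf 1_I+(\mathbf 1_D\pm\sigma)/2$ satisfy the knapsack constraints. Hence for $\sigma\in Q$ the sets
$$y(\sigma)=I\cup\{j:\sigma_j=1\},\qquad y'(\sigma)=I\cup\{j:\sigma_j=-1\}$$
belong to $\Omega$. Let $S=Q\cap\{-1,1\}^D$. The map $\sigma\mapsto(y(\sigma),y'(\sigma))$ is a bijection from $S$ to the ordered pairs of solutions with fiber $(I,D)$.

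For $\sigma\in Q$, let $B=\{j:|\sigma_j|<1\}$. Let $R\subseteq[d]$ be the set of tight rows, so that $\sum_j\sigma_ja_{rj}=\varepsilon_r\omega_r$ for $r\in R$ with signs $\varepsilon_r$. The data $B,R,\varepsilon,y,y'$ are constant on the relative interior of each face, and we attach them to that face.

**Lemma 3.2.** *The polytope $Q$ is simple, and a face with data $B,R$ has dimension $|B|-|R|$.*

*Proof.* Suppose $|B|<|R|$ at some point $\sigma$, and choose $|B|+1$ rows from $R$. On these rows, the vector with entries $\varepsilon_r\omega_r-\sum_{j\in D\setminus B}\sigma_ja_{rj}$ lies in the span of the columns indexed by $B$. So a determinant vanishes. This determinant is an integer polynomial in the entries of $A$ and $b$. It is not the zero polynomial, since for each chosen row $r$ the coefficient of $b_r$ is $\pm2$ times a minor of $A$. This contradicts genericity.

Thus $|B|\ge|R|$, and the submatrix $A_{R,B}$ has full row rank. The $m-|B|+|R|$ tight constraints are therefore linearly independent. ∎

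For $f:\Omega\to\mathbb R$ and an edge $e=vv'$ of $Q$, let $\nabla_ef=|f(y(v))-f(y(v'))|$. Sums over $v$ and $e$ run over the vertices and edges of $Q$. The next lemma is the source of the factor $n^d$.

**Lemma 3.3.** *In each fiber,*
$$\sum_e(\nabla_ef)^2\le2\sum_v\Gamma_f(y(v)).\tag{3.1}$$
*For $h\in\mathbb R^n$ and nonnegative functions $f_1,f_2$ on $\Omega$,*
$$\sum_{(I,D)}e^{h\cdot(2\mathbf 1_I+\mathbf 1_D)}\sum_vf_1(y(v))f_2(y'(v))\le3^dNe^{d\|h\|_\infty}Z(h)^2\,\mathbb E_{\pi_h}f_1\,\mathbb E_{\pi_h}f_2.\tag{3.2}$$

*Proof.* Each edge at a vertex $v$ is obtained by releasing one tight constraint. If that constraint is $\sigma_j\le1$, then $y(e)=y(v)\setminus j$. Otherwise $y(e)=y(v)$. Summing the bound $(\nabla_ef)^2\le2\sum_{v\in e}(f(y(v))-f(y(e)))^2$ over edges gives (3.1).

For (3.2), the data $(y,y',B,R,\varepsilon)$ determine both the fiber and the vertex. Indeed, $I=y\cap y'$ and $D=(y\triangle y')\cup B$, and $A_{R,B}$ is invertible. There are at most $3^dN$ choices of $(B,R,\varepsilon)$. Finally, $2\mathbf 1_I+\mathbf 1_D=y+y'+\mathbf 1_B$ with $|B|\le d$. ∎

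### 3.3. A Random External Field

Fix a fiber. For $R\subseteq[d]$ with $|R|\le m$ and $\lambda\in\mathbb R^R$, put
$$u^\lambda=A_{R,D}^T\lambda\in\mathbb R^D,\qquad V_R=\sqrt{\det(A_{R,D}A_{R,D}^T)}.$$
When $R=\emptyset$, we set $V_R=1$, and integration over $\lambda$ means evaluation at $0$. The following estimate takes the place of a local limit theorem.

**Lemma 3.4.** *For every $s\in\mathbb R^D$,*
$$\int_{\mathbb R^R}\prod_{j\in D}\frac1{\cosh(u^\lambda_j-s_j)}\,d\lambda\le\frac{4^d}{V_R}.$$

*Proof.* Assume $R\neq\emptyset$. A linear change of variables, which contributes the factor $1/V_R$, makes the rows of $A_{R,D}$ orthonormal. Write its new columns as $\sqrt{\ell_j}\,\vartheta_j$ with $|\vartheta_j|=1$. Then $0<\ell_j\le1$, $\sum_j\ell_j\vartheta_j\vartheta_j^T=\mathrm{Id}$ and $\sum_j\ell_j=|R|$.

The function $t\mapsto\log\cosh\sqrt t$ is concave and vanishes at $0$, so $\cosh(\sqrt\ell\,z)\ge(\cosh z)^\ell$ for $\ell\le1$. Apply Theorem 2.1 to $f_j(z)=1/\cosh(z-s_j/\sqrt{\ell_j})$, whose integral is less than $4$. ∎

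Let $g=(g_j)_{j\in D}$ have independent coordinates with density $1/(2\cosh^2u)$. For either sign $s=\pm1$,
$$\mathbb P\big(s(g_j-u)>0\big)=\frac{e^{-su}}{2\cosh u}.$$
Let $v(g)$ be the almost surely unique maximizer of $g\cdot\sigma$ over $Q$. Each sign pattern of $g$ has probability $2^{-m}$, and
$$v(g)=\operatorname{sign}(g)\quad\text{whenever }\operatorname{sign}(g)\in S.\tag{3.3}$$

Consider a face with data $B,R,\varepsilon$, and let $\sigma$ be any point of it. Put $O=\{\lambda\in\mathbb R^R:\varepsilon_r\lambda_r\ge0\text{ for all }r\}$. By linear programming duality, the whole face maximizes $g$ if and only if some $\lambda\in O$ satisfies
$$g_j=u_j^\lambda\quad(j\in B),\qquad\sigma_j(g_j-u^\lambda_j)\ge0\quad(j\in D\setminus B).\tag{3.4}$$
The field has the same nonnegative value at every point of the face:
$$\sigma\cdot u^\lambda=\sum_{r\in R}|\lambda_r|\,\omega_r\ge0\qquad(\lambda\in O).\tag{3.5}$$
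The probability density associated with conditions of the form (3.4) is
$$\psi(u):=\prod_{j\in B}\frac1{2\cosh^2u_j}\prod_{j\in D\setminus B}\frac{e^{-\sigma_ju_j}}{2\cosh u_j}\ \le\ \frac{2^{|B|-m}\,e^{-\sigma\cdot u}}{\prod_{j\in D}\cosh u_j}.\tag{3.6}$$
The inequality holds factor by factor, because $1/\cosh u_j\le2e^{-|u_j|}\le2e^{-\sigma_ju_j}$.

For a vertex $v$, change variables from $(g_j)_{j\in B}$ to $\lambda$. The Cauchy–Binet formula gives $|\det A_{R,B}|\le V_R$. So (3.5), (3.6) and Lemma 3.4 yield
$$\mathbb P(v(g)=v)=|\det A_{R,B}|\int_O\psi(u^\lambda)\,d\lambda\le8^d\,2^{-m}.\tag{3.7}$$

Now fix a nonzero $w\in\mathbb R^D$. Almost surely, the line $\{g+tw:t\in\mathbb R\}$ misses the normal cones of all faces of dimension at least two. It also misses the normal cones of edges orthogonal to $w$. As $t$ increases, $v(g+tw)$ therefore follows a path of edges along which $w\cdot\sigma$ strictly increases, and it ends at a maximizer of $w\cdot\sigma$.

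Call this path $\mathcal P_w$. For $e\in\mathcal P_w$, let $t_e$ be the time at which $e$ is crossed and let $\lambda_e$ be the multiplier at that time. For any edge $e$ with data $B,R$, define the deterministic weight
$$\delta_w(e)=\frac1{V_R}\left|\det\begin{pmatrix}A_{R,B}\\ w_B^T\end{pmatrix}\right|.$$

**Lemma 3.5.**

(a) *For each edge $e$ and nonnegative measurable function $k$,*
$$\mathbb E\big[k(\lambda_e,t_e)\mathbf 1\{e\in\mathcal P_w\}\big]=\delta_w(e)V_R\int_{\mathbb R}\int_Ok(\lambda,t)\,\psi(u^\lambda-tw)\,d\lambda\,dt.$$

(b) *Almost surely, the following holds for every interval $J$. The sum of $\delta_w(e)$ over the edges $e\in\mathcal P_w$ that contain a point with $w\cdot\sigma\in J$ is at most $C^d(|J|+\|w\|_\infty)$.*

*Proof.* Apply (3.4) to $g+tw$. The linear map $(\lambda,t)\mapsto(u^\lambda-tw)_B$ has Jacobian $\delta_w(e)V_R$, so (a) is a change of variables. If the Jacobian is zero, the event confines $g_B$ to a proper subspace and both sides vanish.

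For (b), fix one of the at most $3^d$ choices of $(R,\varepsilon)$, and put $r=|R|$. Define
$$T\sigma=\big((A_{R,D}A_{R,D}^T)^{-1/2}A_{R,D}\,\sigma,\ w\cdot\sigma\big)\in\mathbb R^r\times\mathbb R.$$
For an edge $e\in\mathcal P_w$ with these data, let $\square_e$ be the relatively open face of the cube containing the relative interior of $e$. It has dimension $r+1$, and $T\square_e$ has volume $2^{r+1}\delta_w(e)$.

We claim that these images are disjoint. Put $u=u^{\lambda_e}-t_ew$. Then $u\cdot\sigma$ depends only on $T\sigma$. By (3.4), whose inequalities are almost surely strict, $(g-u)\cdot\sigma$ is maximized over the cube exactly on the closure of $\square_e$. Suppose $\sigma\in\square_e$ and $\sigma'\in\square_{e'}$ have the same image. Then $g\cdot\sigma\ge g\cdot\sigma'$, and by symmetry equality holds. Thus $\sigma'$ lies in the closure of $\square_e$. The two cube faces have the same dimension, so they coincide and $e=e'$.

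Each point of $\square_e$ differs from each point of $e$ in at most $r+1$ coordinates, by at most $2$ in each. The first component of $T$ has operator norm at most $1$, and it takes one common value on all edges with data $(R,\varepsilon)$. The images under consideration therefore lie in the product of a ball of radius $2\sqrt{r+1}$ in $\mathbb R^r$ and an interval of length $|J|+4(r+1)\|w\|_\infty$. The ball has volume at most $C^r$. Comparing volumes and summing over $(R,\varepsilon)$ proves (b). ∎

### 3.4. Bounding the Spectral Gap

The main estimate loses nothing that depends on $m$ or on the weights.

**Proposition 3.6.** *Fix a fiber and $f:\Omega\to\mathbb R$, and let $F(g)=f(y(v(g)))$. Then*
$$2^m\big(\operatorname{Var}F+\operatorname{Ent}(F^2)\big)\le C^d\sum_e(\nabla_ef)^2.$$

*Proof.* Fix $i\in D$, let $w$ be the $i$th unit vector, and condition on $(g_j)_{j\ne i}$. Every edge of $\mathcal P_w$ has $i\in B$. As a function of $g_i$, $F$ is a step function. For each $e\in\mathcal P_w$ it jumps by $\pm\nabla_ef$ at the point $s_e=u_i^{\lambda_e}$.

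Subtract the value of $F$ just to the right of $0$. What remains is a sum of terms $\pm\nabla_ef$ times the indicator of a half-line of probability at most $e^{-2|s_e|}$. By Lemma 2.3(a) and the triangle inequality in $L^3$, the conditional value of $\operatorname{Var}F+\operatorname{Ent}(F^2)$ is at most
$$13\Big(\sum_{e\in\mathcal P_w}e^{-2|s_e|/3}\,\nabla_ef\Big)^2\le C^d\sum_{e\in\mathcal P_w}\frac{e^{-4|s_e|/3}}{\delta_w(e)}(\nabla_ef)^2.\tag{3.8}$$
The last step uses Cauchy–Schwarz and Lemma 3.5(b) with $J=[-1,1]$.

We take expectations using Lemma 3.5(a). Only the $i$th factor of $\psi$ depends on $t$, and it integrates to $1$. Write $u=u^\lambda$ and take $\sigma\in e$. Bound the other factors as in (3.6), and use $e^{-4|u_i|/3}\le e^{-\sigma_iu_i}/\cosh(u_i/3)$. By (3.5) and Lemma 3.4,
$$\mathbb E\big[e^{-4|s_e|/3}\mathbf 1\{e\in\mathcal P_w\}\big]\le\delta_w(e)V_R\,2^{d+1-m}\int\frac{d\lambda}{\prod_j\cosh(u_j^\lambda/3)}\le C^d2^{-m}\delta_w(e).$$
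So the expectation of (3.8) is at most $C^d2^{-m}\sum_{e:\,i\in B(e)}(\nabla_ef)^2$. Sum over $i$ by tensorization. Each edge is counted at most $d+1$ times. ∎

**Theorem 3.7.** *For all $h\in\mathbb R^n$ and $f:\Omega\to\mathbb R$,*
$$\operatorname{Var}_{\pi_h}f\le C^dNe^{d\|h\|_\infty}\,\mathbb E_{\pi_h}\Gamma_f.$$

*Proof.* In each fiber, $S=-S$ and $y'(\sigma)=y(-\sigma)$. By (3.3), Proposition 3.6 and (3.1),
$$\sum_{\sigma\in S}\big(f(y(\sigma))-f(y'(\sigma))\big)^2\le4\sum_{\sigma\in S}\big(f(y(\sigma))-\mathbb EF\big)^2\le4\cdot2^m\operatorname{Var}F\le C^d\sum_v\Gamma_f(y(v)).$$
Multiply by $e^{h\cdot(2\mathbf 1_I+\mathbf 1_D)}$ and sum over fibers. The left side becomes $2Z(h)^2\operatorname{Var}_{\pi_h}f$. Bound the right side by (3.2) with $f_1=\Gamma_f$ and $f_2=1$. ∎

Taking $h=0$ and using (2.1) gives $\tau_{\rm rel}\le C^dnN$.

### 3.5. Entropy Estimates

Applying (2.2) directly would lose a factor of $n$ in the mixing time. We avoid this with an entropy inequality.

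In this subsection $h=0$. Let $\varphi,\theta,p,\nu$ be as in Section 3.1, and put $\Lambda=\Lambda(0)\le Cd\log n$. Fix a distribution $\eta$ on $\Omega$, and set
$$f=\sqrt\eta,\qquad\mathcal D=\sum_{y\in\Omega}\Gamma_f(y)=2n\,\mathcal E\big(\sqrt{\eta/\pi}\big).$$

**Proposition 3.8.** $\ \mathrm{KL}(\eta\|\pi)\le C^dN(\log n)\,\mathcal D+Cd\log^2n$.

Some marginals of $\nu$ may be exponentially small, so we truncate the field. Let
$$w_j=\min\{\theta\cdot a_j,\log n\},\qquad W(x)=\theta\cdot b-w\cdot x.$$
On $\Omega$ we have $0\le W\le\theta\cdot b\le\varphi\le n$. Let $\tilde\nu$ be the product measure with marginals $\tilde p_j=(1+e^{w_j})^{-1}\in[\frac1{n+1},\frac12]$.

Truncation multiplies $\prod_j(1+e^{-\theta\cdot a_j})$ by a factor between $1$ and $e$. Hence $e^{W-\varphi-1}\le\tilde\nu\le e^{W-\varphi}$. By Lemma 3.1,
$$\mathrm{KL}(\eta\|\pi)\le\mathrm{KL}(\eta\|\tilde\nu)+\mathbb E_\eta W\qquad\text{and}\qquad\mathbb E_\pi e^W\le e^{\Lambda+1}.\tag{3.9}$$
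Proposition 3.8 therefore follows from the next two lemmas.

**Lemma 3.9.** $\ \mathrm{KL}(\eta\|\tilde\nu)\le C^dN(\log n)\,\mathcal D+Cd\log^2n$.

*Proof.* Draw $x\sim\eta$ and $x'\sim\pi$ independently. For a fiber, let
$$s=\sum_{\sigma\in S}f(y(\sigma))^2,\qquad s'=2^m\,\mathbb EF^2,$$
with $F$ as in Proposition 3.6. The fiber occurs with probability $s/|\Omega|$. Given the fiber, the sign vector $\sigma$ of the pair has law $f(y(\sigma))^2/s$. Let $\mathcal H$ be the expected relative entropy of this law with respect to the uniform law on $\{-1,1\}^D$. We bound $\mathcal H$ from both sides.

For the upper bound, let $z=\mathbb EF^2$. Then $\operatorname{Ent}(F^2)$ is the mean of the nonnegative function $F^2\log(F^2/z)-F^2+z$. Restricting this mean to the event in (3.3) gives
$$\sum_{\sigma\in S}f(y(\sigma))^2\log\frac{2^mf(y(\sigma))^2}{s}\le2^m\operatorname{Ent}(F^2)+s+s\log\frac{s'}s.$$
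Sum over fibers with $s>0$ and divide by $|\Omega|$. By (3.7) and (3.2), $\sum s'\le24^dN|\Omega|$. Proposition 3.6, Lemma 3.3 and Jensen's inequality then give
$$\mathcal H\le C^dN\mathcal D+1+\log(24^dN).\tag{3.10}$$

For the lower bound, put $\alpha_j=\mathbb P(x_j=1\mid x_{<j})$ and $\alpha_j'=\mathbb P(x'_j=1\mid x'_{<j})$. The chain rule gives
$$\mathcal H=\sum_j\mathbb E\Big[\mathbf 1\{j\in D\}\,\mathrm{kl}\big(\mathbb P(x_j=1\mid I,D,x_{<j}),\tfrac12\big)\Big].$$
The variables $(I,D,x_{<j})$ determine $(x_{<j},x'_{<j},\mathbf 1\{j\in D\})$. By convexity, conditioning only on the latter cannot increase the sum.

Given $x_{<j}$ and $x'_{<j}$, the event $j\in D$ has probability $r_j=\alpha_j(1-\alpha'_j)+\alpha'_j(1-\alpha_j)\le\alpha_j+\alpha_j'$. Hence, omitting terms with $r_j=0$,
$$\mathcal H\ge\sum_j\mathbb E\Big[r_j\,\mathrm{kl}\Big(\frac{\alpha_j(1-\alpha_j')}{r_j},\frac12\Big)\Big]\ge\sum_j\mathbb E\frac{(\alpha_j-\alpha'_j)^2}{2r_j}\ge\frac12\sum_j\mathbb E\Big(\sqrt{\alpha_j}-\sqrt{\alpha'_j}\Big)^2.$$

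By the chain rule and Lemma 3.1,
$$\sum_j\mathbb E\Big(\sqrt{\alpha'_j}-\sqrt{p_j}\Big)^2\le\mathrm{KL}(\pi\|\nu)\le\Lambda.$$
Also $\sum_j(\sqrt{p_j}-\sqrt{\tilde p_j})^2\le1$, because $p_j\ne\tilde p_j$ only when $p_j<\tilde p_j=1/(n+1)$. Lemma 2.3(b) and the triangle inequality now give
$$\mathrm{KL}(\eta\|\tilde\nu)=\sum_j\mathbb E\,\mathrm{kl}(\alpha_j,\tilde p_j)\le C(\log n)(\mathcal H+\Lambda+1).$$
Substituting (3.10) finishes the proof. ∎

For the second lemma we move a short distance along $\mathcal P_w$. This increases $W$ for the complementary solution $y'$, and by (3.9) few solutions have large $W$.

**Lemma 3.10.** $\ \mathbb E_\eta W\le C^dN(\log n)\,\mathcal D+Cd\log n$.

*Proof.* Let $M=C_0d\log n$, where the absolute constant $C_0\ge1$ is chosen at the end. Fix a fiber and restrict $w$ to $D$. Put $L(\sigma)=-w\cdot\sigma$, and let $L(e)$ be the maximum of $L$ on an edge $e$. For $\sigma\in S$,
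$$L(\sigma)=W(y(\sigma))-W(y'(\sigma))\le n.$$
Let $S_+=\{\sigma\in S:L(\sigma)\ge2M\}$. We consider only fibers with $S_+\neq\emptyset$, so that $w\ne0$.

Apply (3.5) and (3.6) at the endpoint of $e$ that maximizes $L$. If $L(e)>0$, then Lemmas 3.5(a) and 3.4 give
$$\mathbb P(e\in\mathcal P_w,\ t_e>0)\le C^d2^{-m}\delta_w(e)\int_0^\infty e^{-tL(e)}dt=C^d2^{-m}\frac{\delta_w(e)}{L(e)}.\tag{3.11}$$

Suppose $\operatorname{sign}(g)=\sigma\in S_+$. Follow $\mathcal P_w$ forward from $v(g)=\sigma$, and stop at the first vertex $v^*$ with $L(v^*)\le L(\sigma)-M$. Such a vertex exists because $0\in Q$ and the path ends at a minimizer of $L$. Each traversed edge has $t_e>0$ and $L(\sigma)-M<L(e)\le L(\sigma)$. In particular, $L(e)\ge M$ and $L(\sigma)\le2L(e)$.

By Lemma 3.5(b), the weights $\delta_w(e)$ of the traversed edges sum to at most $C^dM$. Cauchy–Schwarz therefore gives
$$L(\sigma)f(y(\sigma))^2\le C^dM\sum_{e\text{ traversed}}\frac{L(e)}{\delta_w(e)}(\nabla_ef)^2+2n\,f(y(v^*))^2.\tag{3.12}$$

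We need two facts about $v^*$. First, an edge that is traversed with positive probability has $\delta_w(e)\le C^dM$ and $L(e)\ge M$. By (3.11), it is traversed with probability at most $C^d2^{-m}$. Each vertex lies on $m\le n$ edges, so
$$\mathbb P(\operatorname{sign}(g)\in S_+,\ v^*=v)\le C^dn\,2^{-m}.$$
Second, every vertex $v$ satisfies
$$\sum_{j\in y'(v)}w_j\le\sum_{j\in I}w_j+\frac12\sum_{j\in D}w_j+\frac12L(v),$$
with equality on $S$. Hence $W(y'(v^*))\ge W(y'(\sigma))+M/2\ge M/2$.

Integrate (3.12) over the event $\operatorname{sign}(g)\in S_+$ and multiply by $2^m$. Using (3.11) and these two facts, we get
$$\sum_{\sigma\in S_+}L(\sigma)f(y(\sigma))^2\le C^dM\sum_e(\nabla_ef)^2+C^dn^2\sum_vf(y(v))^2\,\mathbf 1\{W(y'(v))\ge M/2\}.$$
Now sum over fibers, divide by $|\Omega|$, and apply Lemma 3.3. The pairs outside $S_+$ contribute at most $2M$, so
$$\mathbb E_\eta W-\mathbb E_\pi W\le2M+C^dMN\mathcal D+C^dn^2N\,\pi(W\ge M/2).$$
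The constants $C$ here do not depend on $C_0$. By (3.9), $\mathbb E_\pi W\le\Lambda+1$ and $\pi(W\ge M/2)\le e^{\Lambda+1-M/2}$. For large enough $C_0$, the last term in the display is at most $1$. ∎

### 3.6. Bounding the Mixing Time

*Proof of Theorem 1.1(1).* The bound on $\tau_{\rm rel}$ was proved in Section 3.4. Let $k_t$ be the relative entropy with respect to $\pi$ after $t$ steps from a fixed state, so that $k_0\le n$. Proposition 3.8 and Lemma 2.3(c) give
$$k_t\le T_0(k_t-k_{t+1})+k_*,\qquad T_0=C^dnN\log n,\qquad k_*=Cd\log^2n.$$
Thus $k_{t+1}-k_*\le(1-1/T_0)(k_t-k_*)$. After $\lceil T_0\log n\rceil$ steps, the law $\eta$ of the chain has $\mathrm{KL}(\eta\|\pi)\le k_*+1$.

Since $z\log z\ge-1$, we have $\mathbb E_\eta\log_+(\eta/\pi)\le k_*+2$. By Markov's inequality, the set where $\eta/\pi>e^{8(k_*+2)}$ has $\eta$-measure at most $1/8$. Conditioning on its complement changes $\eta$ by at most $1/8$ in total variation and gives a density of at most $2e^{8(k_*+2)}$. By (2.2), another $Ck_*\tau_{\rm rel}$ steps bring the conditioned law within $1/8$ of $\pi$. The total number of steps is at most $C^dnN\log^2n$. ∎

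## 4. Rapid Mixing for the Constrained Ising Model

We now prove Theorem 1.2. Theorem 3.7 gives the bound on $\tau_{\rm rel}$ when $\beta=0$, so assume $\beta>0$. Put
$$\Xi=\Delta\int_0^\beta\chi_s\,ds.$$

### 4.1. Gaussian Decomposition

Let $K=2(\mathrm{Adj}_G+\Delta\,\mathrm{Id})$. Then $0\preceq K\preceq4\Delta\,\mathrm{Id}$, and the rows of $K$ have nonnegative entries summing to at most $4\Delta$. Since $m_G(x)=|E(G)|+\frac12x^TKx-\sum_v(\deg v+\Delta)x_v$, we can write
$$\mu(x)\propto e^{z_0\cdot x+\frac\beta2x^TKx}\,\mathbf 1\{x\in\Omega\},\qquad\|z_0\|_\infty\le\bar h+2\beta\Delta.$$

Draw $x\sim\mu$, and then draw $\xi\sim\mathcal N(\beta K^{1/2}x,\beta\,\mathrm{Id})$. Put $z_\xi=z_0+K^{1/2}\xi$ and $\gamma=\mathcal N(0,\beta\,\mathrm{Id})$. The joint law is proportional to $e^{z_\xi\cdot x}\mathbf 1\{x\in\Omega\}\gamma(d\xi)$. So the law of $x$ given $\xi$ is $\pi_{z_\xi}$, and the law of $\xi$ is
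$$\mathfrak m(d\xi)=Z(z_\xi)\,\gamma(d\xi)/\hat Z$$
for a normalizing constant $\hat Z$. Theorem 3.7 handles the conditional laws. It remains to prove a Poincaré inequality for $\mathfrak m$.

### 4.2. Stability of the Tuned Free Energy

For $0\le t\le\beta$ and $z\in\mathbb R^n$, define
$$U(t,z)=\log\sum_{x\in\{0,1\}^n}e^{z\cdot x+\frac t2x^TKx},$$
$$\Phi(t,z)=\min_{\lambda\in\mathbb R^d_{\ge0}}\Big\{U(t,z-A^T\lambda)+\lambda\cdot b+\sum_{r=1}^de^{-\sqrt{\lambda_r}}\Big\}.$$
The last sum serves only to make $\Phi$ smooth. Gradients below are taken in $z$.

**Lemma 4.1.** *The function $\Phi$ is smooth, $\nabla\Phi\in[0,1]^n$, and $0\preceq K^{1/2}(\nabla^2\Phi)K^{1/2}\preceq\Delta\chi_t\,\mathrm{Id}$. Moreover,*
$$\partial_t\Phi=\tfrac12\operatorname{Tr}(K\nabla^2\Phi)+\tfrac12|K^{1/2}\nabla\Phi|^2+\rho,\qquad0\le\rho(t,z)\le\tfrac d2\Delta\chi_t,\tag{4.1}$$
*and*
$$Z(z)\le e^{\Phi(0,z)}\le e^{d+\Lambda(z)}Z(z).\tag{4.2}$$

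*Proof.* The function $e^{-\sqrt s}$ has positive second derivative on $(0,\infty)$ and derivative $-\infty$ at $0$. Since $U\ge0$ and $b>0$, the minimum is attained at a unique point, which lies in the open orthant. The minimizer is smooth by the implicit function theorem.

Evaluate the derivatives of $U$ at $(t,z-A^T\lambda)$ for this minimizer, and put $\Sigma=\nabla^2U$. Then $\partial_t\Phi=\partial_tU$, $\nabla\Phi=\nabla U\in[0,1]^n$, and
$$\nabla^2\Phi=\Sigma-\Sigma A^T(A\Sigma A^T+D_0)^{-1}A\Sigma,$$
where $D_0$ is diagonal and positive. This is a Schur complement of a positive semidefinite matrix. Hence $0\preceq\nabla^2\Phi\preceq\Sigma$, and $\Sigma-\nabla^2\Phi$ has rank at most $d$.

The matrix $\Sigma$ is the covariance of an unconstrained Ising model on $G$ at inverse temperature $t$. Theorem 2.2 gives $K^{1/2}\Sigma K^{1/2}\preceq\Delta\chi_t\,\mathrm{Id}$. Direct differentiation shows that
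$$\partial_tU=\tfrac12\operatorname{Tr}(K\Sigma)+\tfrac12|K^{1/2}\nabla U|^2 .$$
So (4.1) holds with $\rho=\frac12\operatorname{Tr}\big(K^{1/2}(\Sigma-\nabla^2\Phi)K^{1/2}\big)$, and the rank bound gives the estimate on $\rho$.

Finally, $\varphi(z)\le\Phi(0,z)\le\varphi(z)+d$, so (4.2) follows from Lemma 3.1. ∎

**Lemma 4.2.** *For every bounded smooth $\Psi:\mathbb R^n\to\mathbb R$ with bounded gradient,*
$$\operatorname{Var}_{\mathfrak m}\Psi\le\beta\,e^{(2+d/2)\Xi}\;\mathbb E_{\mathfrak m}\big[e^{d+\Lambda(z_\xi)}|\nabla\Psi(\xi)|^2\big].$$

*Proof.* Let $\mathsf B$ be a standard Brownian motion in $\mathbb R^n$, and solve
$$d\xi_s=K^{1/2}\nabla\Phi(\beta-s,z_{\xi_s})\,ds+d\mathsf B_s,\qquad\xi_0=0.$$
Let $\tilde{\mathfrak m}$ be the law of $\xi_\beta$. By Lemma 4.1, the drift is bounded and is $\Delta\chi_{\beta-s}$-Lipschitz in $\xi$.

If we add $\int_0^sk(r)\,dr$ to the driving path, Grönwall's inequality shows that $\xi_\beta$ moves by at most $\sqrt\beta\,e^\Xi\|k\|_{L^2}$. The Gaussian Poincaré inequality on Wiener space therefore gives
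$$\operatorname{Var}_{\tilde{\mathfrak m}}\Psi\le\beta e^{2\Xi}\,\mathbb E_{\tilde{\mathfrak m}}|\nabla\Psi|^2.\tag{4.3}$$

By Girsanov's theorem, the law of the path $(\xi_s)$ has density
$$\exp\Big(\int_0^\beta K^{1/2}\nabla\Phi\cdot d\xi_s-\frac12\int_0^\beta|K^{1/2}\nabla\Phi|^2\,ds\Big)$$
with respect to Wiener measure. By Itô's formula and (4.1), this equals
$$\exp\Big(\Phi(0,z_{\xi_\beta})-\Phi(\beta,z_0)+\int_0^\beta\rho(\beta-s,z_{\xi_s})\,ds\Big).$$
The last integral lies in $[0,d\,\Xi/2]$. Condition on the endpoint, put $\kappa=e^{\Phi(\beta,z_0)}/\hat Z$, and use (4.2). As measures,
$$\mathfrak m\le\kappa\,\tilde{\mathfrak m}\le e^{d\,\Xi/2+d+\Lambda(z_\xi)}\,\mathfrak m.$$
The first inequality gives $\operatorname{Var}_{\mathfrak m}\Psi\le\kappa\operatorname{Var}_{\tilde{\mathfrak m}}\Psi$. Apply (4.3) and then the second inequality. ∎

### 4.3. Proof of Theorem 1.2

Here implied constants depend on $d,\Delta,\beta$ and $\bar h$. Given $f$, let $\Psi(\xi)=\mathbb E[f\mid\xi]$. Then
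$$\operatorname{Var}_\mu f=\mathbb E\operatorname{Var}(f\mid\xi)+\operatorname{Var}_{\mathfrak m}\Psi,\qquad\nabla\Psi=K^{1/2}\operatorname{Cov}(f,x\mid\xi).$$

Fix a field $z$, with $p$ as in Section 3.1, and a unit vector $w$. Lemma 3.1 and Hoeffding's inequality give
$$\pi_z\big(|w\cdot(x-p)|^2>s\big)\le2e^{\Lambda(z)-2s}.$$
Integrating the minimum of this bound and $1$ shows that $\operatorname{Cov}_{\pi_z}(x)\preceq(\Lambda(z)+1)\mathrm{Id}$. By Cauchy–Schwarz,
$$|\nabla\Psi|^2\le4\Delta\,(\Lambda(z_\xi)+1)\operatorname{Var}(f\mid\xi).$$
Combining this with Lemma 4.2, Theorem 3.7 and the definition of $\Lambda$, we obtain
$$\operatorname{Var}_\mu f\le O\big(n^{2d}\log^{d+1}n\big)\,e^{(2+d/2)\Xi}\;\mathbb E\big[e^{3d\|z_\xi\|_\infty}\Gamma_f(x)\big].$$

Given $x$, we have $z_\xi=z_0+\beta Kx+Y$. Here $\|z_0+\beta Kx\|_\infty=O(1)$, and each $Y_j$ is a centered Gaussian of variance $2\beta\Delta$. For $q\ge1$, Jensen's inequality gives
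$$\mathbb Ee^{3d\|Y\|_\infty}\le\Big(\sum_j\mathbb Ee^{3dq|Y_j|}\Big)^{1/q}\le(2n)^{1/q}e^{9d^2q\beta\Delta}.$$
With $q=\sqrt{\log n}$ this is $n^{o(1)}$. Hence
$$\operatorname{Var}_\mu f\le n^{2d+o(1)}e^{(2+d/2)\Xi}\,\mathbb E_\mu\Gamma_f,$$
and (2.1) gives the bound on $\tau_{\rm rel}$. Since $\min_{x\in\Omega}\mu(x)\ge e^{-O(n)}$, (2.2) gives $\tau_{\rm mix}=O(n\tau_{\rm rel})$.

It remains to bound $\Xi$. Fisher's inequality [Fis67] bounds the zero-field correlation of two spins by the sum of $\tanh(s/2)^{\text{length}}$ over the self-avoiding paths joining them. Since $\tanh(\beta_u/2)=1/(\Delta-1)$, for $s<\beta_u$ we get
$$\chi_s\le1+\sum_{k\ge1}\Delta(\Delta-1)^{k-1}\tanh^k(s/2)=O_\Delta\Big(\frac1{\beta_u-s}\Big).$$
Also $\chi_s\le n$. Thus $\Xi=O(1)$ for $\beta<\beta_u$, and $\Xi=O_\Delta(\log n)$ for $\beta=\beta_u$. ∎

## 5. Metastability and Slow Mixing

*Proof of Theorem 1.1(2).* Put $k=\lfloor n/(2d)\rfloor\ge1$ and $s=\lceil d\log_2(k+1)\rceil$. Then $s\le dk$, so $dk+s\le n$. Let $b=(1,\dots,1)$ and take the following items.

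- For each $r\in[d]$, there are $k$ *heavy* items whose weight is the $r$th unit vector.
- There are $s$ *light* items of weight $b/n$.
- All other items have weight $2b$ and never fit.

No solution contains both a heavy and a light item. Let $S_1$ be the set of solutions without light items, including the empty one, and let $S_2=\Omega\setminus S_1$. Then $|S_1|=(k+1)^d\le2^s$ and $|S_2|=2^s-1$, so $\pi(S_2)\ge1/3$.

The only edges of the chain between $S_1$ and $S_2$ join the empty solution to the $s$ light singletons. For $f=\mathbf 1_{S_1}$ this gives
$$\operatorname{Var}_\pi f\ge\frac{(k+1)^d}{3|\Omega|},\qquad\mathcal E(f)=\frac s{2n|\Omega|}.$$
Since $k+1>n/(2d)$ and $s\le2d\log_2n$,
$$\tau_{\rm rel}\ge\frac{n}{3d\log_2n}\Big(\frac n{2d}\Big)^d.$$
Finally, (2.2) and $\tau_{\rm mix}\ge1$ imply $\tau_{\rm mix}\ge\tau_{\rm rel}/3$. ∎

## Appendix A. Proof of Lemma 2.3

(a) Let $F_0=F-\mathbb EF$, and assume $F_0\ne0$. Jensen's inequality under the probability density $F_0^2/\|F_0\|_2^2$ gives
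$$\operatorname{Ent}(F_0^2)\le3\|F_0\|_2^2\log\frac{\|F_0\|_3^2}{\|F_0\|_2^2}\le3\|F_0\|_3^2-3\|F_0\|_2^2.$$
Rothaus's lemma [BGL14, Lemma 5.1.4] states that $\operatorname{Ent}(F^2)\le\operatorname{Ent}(F_0^2)+2\|F_0\|_2^2$. Hence $\operatorname{Ent}(F^2)\le3\|F_0\|_3^2\le12\|F-z\|_3^2$. Also $\operatorname{Var}F\le\|F-z\|_3^2$.

(b) If $\alpha\le4q$, then
$$\mathrm{kl}(\alpha,q)\le\frac{(\alpha-q)^2}{q(1-q)}\le18(\sqrt\alpha-\sqrt q)^2.$$
If $\alpha>4q$, then $\mathrm{kl}(\alpha,q)\le\alpha\log(1/q)\le4\log(n+1)(\sqrt\alpha-\sqrt q)^2$.

(c) For $F\ge0$ with $\mathbb EF^2=1$, Jensen's inequality gives $\operatorname{Ent}(F^2)\ge-2\log\mathbb EF\ge\operatorname{Var}F$. By scaling, $\operatorname{Ent}(F^2)\ge\operatorname{Var}F$ for every $F\ge0$.

Take $F=\sqrt{\eta/\pi}$. By reversibility, $\eta P$ has density $P(F^2)$ with respect to $\pi$. The decrease in relative entropy is therefore
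$$\sum_x\pi(x)\operatorname{Ent}_{P(x,\cdot)}(F^2)\ge\sum_x\pi(x)\operatorname{Var}_{P(x,\cdot)}F\ge\sum_{x,y}\pi(x)P(x,x)P(x,y)\big(F(x)-F(y)\big)^2.$$
Since $P(x,x)\ge1/2$, the right side is at least $\mathcal E(F)$. ∎
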